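\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\mf}{\mathfrak}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lifting Jucys--Murphy elements]
{A short proof of the lifting theorem for Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goodman and Graber on lifting
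Jucys--Murphy elements through repeated Jones basic constructions, and a direct
construction of the underlying cellular structure. The loop parameter need not
be invertible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goodman and Graber \cite{GG1,GG2} axiomatized the way in which the Brauer and BMW
algebras are built from the symmetric group and Hecke algebras. Their setting is a
tower $(A_n)_{n\ge0}$ with essential idempotents $e_{n-1}\in A_n$ and cellular
quotients $Q_n=A_n/A_ne_{n-1}A_n$. The main result of \cite{GG2} (Theorem 5.1,
with its additive form, Theorem 5.3) is a lifting theorem: suitable lifts $L_n$ of
Jucys--Murphy (JM) elements of $(Q_n)$ are JM elements of $(A_n)$. As a
consequence, they act triangularly on path bases, with explicit eigenvalues.

The original proof evaluates $L_1\cdots L_n$ on recursively constructed cell
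modules. It therefore rests on the structure theorem of \cite{GG1}, which is
proved by a simultaneous induction on cellular ideals, the basic construction,
restriction and induction, using a basis--free theory of ``cell nets.'' Enyang
and Goodman \cite[Section 5]{EG} later found that this structure theorem is false
as stated. They repaired it by adding an axiom which, for the Brauer and BMW
algebras, forces the loop parameter to be invertible, and they returned to the
generic ground ring one example at a time.

We make two simplifications. First, the lifting theorem needs no description of
the cell modules and no filtrations. Over the field of fractions, a simple
$A_n$--module $V$ is either a $Q_n$--module, or is generated over $A_{n-1}$ by any
simple $A_{n-2}$--submodule of $e_{n-1}V$. This proves the theorem for every
choice of cell data at once. The whole argument consists of Proposition
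\ref{prop:scalar} and the proof of Theorem \ref{thm:lift}.

Second, the cell data can be obtained without the simultaneous induction. We
define all the cell modules by one formula, read the restriction rule from one
exact sequence, and get cellularity by counting dimensions (Theorem
\ref{thm:cell}). We include this so that neither the existence of cell data nor
the triangularity statement depends on \cite{GG1}. Only the original axioms are
used. The one claim of the original structure theorem that we do not recover is
the false one, and we show that it can fail for just one induced module.

\subsection{Earlier work and sources of the ideas}
The axioms and the notions of path basis and JM family are those of
\cite{GG1,GG2}, which build on Mathas \cite{Mathas} and Enyang \cite{Enyang}. From
\cite{GG2} we keep the observation that $L_1\cdots L_n$ commutes with $A_{n-1}$ by
induction, and the passage from scalars to triangularity. From \cite{GG1} we keep
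the device of testing injectivity over the field of fractions. Sorting simple
modules by the action of $e_{n-1}$ goes back to Jones and to Wenzl \cite{Wenzl},
and JM eigenvalues for semisimple Brauer and BMW algebras were found by Nazarov
\cite{Nazarov} and by Leduc and Ram \cite{LR}.

Our cell modules come from the usual idempotent functors
\cite[Section 6.2]{Green}, \cite{CMPX}, and are assembled as in the inflations of
K\"onig and Xi \cite{KX}. The products $e_{k+1}e_{k+3}\cdots e_{n-1}$ also underlie
the bases of \cite{EG}. Our exact sequence is an abstract form of sequences known
for Brauer algebras \cite{DWH} and skein categories \cite{Brundan}, where bases of
diagrams are available. The ingredient that appears to be new is Lemma
\ref{lem:TL}: the original axioms already force a form of the Temperley--Lieb
relations. In the recent framework of Goodman and Wenzl \cite{GW}, these relations,
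cellularity and invertibility of the loop parameter are all assumed. Under further
hypotheses, Bowman, Enyang and Goodman \cite{BEG} sharpen the triangularity to
dominance order; we do not treat that refinement.

\section{Preliminaries}

Throughout, $R$ is an integral domain, $F$ is its field of fractions, and
$M^F=M\otimes_RF$. Algebras and their inclusions are unital. Involutions are
$R$--linear anti--automorphisms, written $*$. Torsion always means $R$--torsion. A
linear map has torsion kernel exactly when it becomes injective over $F$; such a
map is injective if its domain is torsion free.

\subsection{Cellular algebras}
We use the form of the definition adopted in \cite{GG1,GG2}.

\begin{definition}
A \emph{cell datum} for an $R$--algebra $A$ with involution is a finite poset $\La$,
finite nonempty sets $\mathcal T(\la)$, and an $R$--basis
$\{c^\la_{\mf{st}}:\la\in\La,\ \mf s,\mf t\in\mathcal T(\la)\}$ of $A$ such that
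\begin{equation}\label{eq:cell}
a\,c^\la_{\mf{st}}\equiv\sum_{\mf v}r^{\mf s}_{\mf v}(a)\,c^\la_{\mf{vt}}
\quad(a\in A),\qquad
(c^\la_{\mf{st}})^*\equiv c^\la_{\mf{ts}}\pmod{\breve A^\la}.
\end{equation}
Here $\breve A^\la$ is spanned by the basis elements with label $\mu>\la$, and
$r^{\mf s}_{\mf v}(a)\in R$ does not depend on $\mf t$. The \emph{cell module}
$\Delta^\la$ has $R$--basis $\{c_{\mf s}\}$ and action
$ac_{\mf s}=\sum_{\mf v}r^{\mf s}_{\mf v}(a)c_{\mf v}$.
\end{definition}

Define $A^\la$ in the same way, using $\mu\ge\la$. By \eqref{eq:cell}, $A^\la$ and
$\breve A^\la$ are $*$--invariant ideals, and $A^\la/\breve A^\la$ is a direct sum
of copies of $\Delta^\la$. The only result on cellular algebras that we quote is
the following: \emph{if $A^F$ is semisimple, then the $(\Delta^\la)^F$ form a
complete set of pairwise non--isomorphic simple $A^F$--modules}
\cite[Theorem 3.8]{GL}. See \cite[Section 2.2]{GW} for the statement with the
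present definition.

\subsection{Towers and path bases}
A \emph{cell filtration} is a chain $0=M_0\subseteq\dots\subseteq M_s=M$ with
$M_i/M_{i-1}\cong\Delta^{\la_i}$. It is \emph{ordered} if $\la_1>\dots>\la_s$. The
left regular module of a cellular algebra always has a cell filtration.

Let $A_0\subseteq A_1\subseteq\cdots$ be cellular algebras with a common involution
and with $A_0=R$. Write $\La_n$ for the posets, with $\La_0=\{\emptyset\}$. The
functors $\Res$ and $\Ind$ move one step in the tower. The tower is
\emph{coherent} if $\Res\Delta$ and $\Ind\Delta$ have cell filtrations for all cell
modules $\Delta$, and \emph{strongly coherent} if these can be taken ordered. As in
\cite{BEG}, it is \emph{restriction coherent} if every $\Res\Delta$ has an ordered
cell filtration.

Suppose the tower is restriction coherent and all $A_n^F$ are semisimple. A
\emph{path} to $\la\in\La_n$ is a sequence $\mf t=(\mf t(0),\dots,\mf t(n)=\la)$,
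with $\mf t(j)\in\La_j$, in which $\Delta^{\mf t(j-1)}$ is a factor of
$\Res\Delta^{\mf t(j)}$. Its segments are written $\mf t_{[k,l]}$. For paths or
segments, $\mf s\succ\mf t$ means that $\mf s(j)>\mf t(j)$ at the last place where
they differ.

\begin{definition}
Bases $\{b_{\mf t}\}$ of the cell modules, indexed by paths, are \emph{path bases}
if the following holds for all paths $\mf t$ of length $n$, all $k\le n$ and all
$x\in A_k$. If $xb_{\mf t_{[0,k]}}=\sum_{\mf s}r_{\mf s}b_{\mf s}$, then, writing
$\circ$ for concatenation,
\begin{equation}\label{eq:path}
xb_{\mf t}\equiv\sum_{\mf s}r_{\mf s}\,b_{\mf s\circ\mf t_{[k,n]}}
\mod\spn\{b_{\mf v}:\mf v_{[k,n]}\succ\mf t_{[k,n]}\}.
\end{equation}
\end{definition}

Path bases exist. Recursively, let $b_{\mf t}$ be a lift of $b_{\mf t_{[0,n-1]}}$ to
the appropriate term $M_i$ of an ordered filtration of $\Res\Delta^{\mf t(n)}$. For
$k<n$, lifting \eqref{eq:path} from level $n-1$ introduces only errors in
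$M_{i-1}$, which is spanned by elements $b_{\mf v}$ with $\mf v(n-1)>\mf t(n-1)$.

\subsection{Tensor products of filtrations}

\begin{lemma}\label{lem:filt}
Let $B$ be an $R$--algebra with $B^F$ semisimple, $X$ a right $B$--module, and
$0=M_0\subseteq\dots\subseteq M_s=M$ left $B$--modules. If all the modules
$X\otimes_B(M_i/M_{i-1})$ are torsion free, then the $X\otimes_BM_i$ form a
filtration of $X\otimes_BM$ with these factors. The same holds with left and right
exchanged.
\end{lemma}

\begin{proof}
The map $X\otimes_BM_{i-1}\to X\otimes_BM_i$ has cokernel
$X\otimes_B(M_i/M_{i-1})$, and has torsion kernel because $B^F$ is semisimple. By
induction its domain is torsion free. So it is injective, and $X\otimes_BM_i$ is
torsion free.
\end{proof}

\section{JM families in towers of cellular algebras}

In this section $(A_n)_{n\ge0}$ is a tower of cellular algebras with all $A_n^F$
semisimple, and $L_n\in A_n$ $(n\ge1)$ commutes with $A_{n-1}$. We treat two cases
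together. In the \emph{multiplicative} case put $Z_n=L_1\cdots L_n$ and $Z_0=1$. In
the \emph{additive} case put $Z_n=L_1+\dots+L_n$ and $Z_0=0$.

\begin{definition}[{\cite[Definitions 3.3 and 3.4]{GG2}}]
The $L_n$ form a \emph{JM family} if $L_n^*=L_n$ and $Z_n$ acts on each cell module
$\Delta^\la$ of $A_n$ by a scalar $\beta(\la)\in R$. In the multiplicative case,
$L_n$ must also be invertible in $A_n$, and $\beta(\la)$ in $R$.
\end{definition}

In \cite{GG2} this is stated for strongly coherent towers, but coherence does not
enter the conditions.

\begin{proposition}\label{prop:scalar}
Suppose that each $Z_n$ acts on each simple $A_n^F$--module by a scalar in $R$, which
is a unit in the multiplicative case. Then $Z_n$ is central in $A_n$ and the $L_n$
form a JM family.
\end{proposition}

\begin{proof}
In $A_n^F\supseteq A_n$ we have $Z_n=\sum_\la\beta(\la)z_\la$, where $z_\la$ is the
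minimal central idempotent belonging to $(\Delta^\la)^F$. So $Z_n$ is central and
acts on $\Delta^\la$ by $\beta(\la)$. Since $z_\la$ is the difference of the identity
elements of the $*$--invariant ideals $(A_n^\la)^F$ and $(\breve A_n^\la)^F$, we have
$Z_n^*=Z_n$. In the multiplicative case, the relation $\prod_\la(Z_n-\beta(\la))=0$
has a unit as constant term, so $Z_n$ is invertible in $A_n$. The conditions on
$L_n$ follow, as $L_n$ is the quotient or difference of the commuting elements $Z_n$
and $Z_{n-1}$.
\end{proof}

\begin{proposition}\label{prop:tri}
If the tower is restriction coherent, a JM family acts on any path bases by
\[
L_jb_{\mf t}\in\kappa(j,\mf t)\,b_{\mf t}+\spn\{b_{\mf s}:\mf s\succ\mf t\},
\]
where $\kappa(j,\mf t)$ is $\beta(\mf t(j))/\beta(\mf t(j-1))$ in the multiplicative
case and $\beta(\mf t(j))-\beta(\mf t(j-1))$ in the additive case.
\end{proposition}

\begin{proof}
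By \eqref{eq:path} with $k=j$ and $x=Z_j$, the matrix of $Z_j$ is triangular with
diagonal entries $\beta(\mf t(j))$. Now use $L_j=Z_jZ_{j-1}\inv$ or
$L_j=Z_j-Z_{j-1}$.
\end{proof}

\section{The framework and its cellular structure}\label{sec:framework}

\subsection{The axioms}
The \emph{framework axioms} of \cite{GG1,GG2} concern two towers of $R$--algebras
$(A_n)_{n\ge0}$ and $(Q_n)_{n\ge0}$, and elements $e_n\in A_{n+1}$ for $n\ge1$. Put
$J_{n+1}=A_{n+1}e_nA_{n+1}$ and $J_0=J_1=0$.
\begin{enumerate}
\item[(A1)] The $Q_n$ are cellular and form a coherent tower.
\item[(A2)] The $A_n$ carry a common involution $*$.
\item[(A3)] As algebras with involution, $A_0=Q_0=R$ and $A_1=Q_1$.
\item[(A4)] Every $A_n^F$ is split semisimple.
\item[(A5)] $e_n^*=e_n$ and $e_n^2=\delta_ne_n$ with $0\ne\delta_n\in R$. There are
$*$--preserving surjective homomorphisms $\pi_n:A_n\to Q_n$ with kernel $J_n$.
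\item[(A6)] $e_n$ centralizes $A_{n-1}$, and $e_nA_ne_n\subseteq A_{n-1}e_n$.
\item[(A7)] $x\mapsto xe_n$ is a bijection from $A_n$ to $A_{n+1}e_n$.
\item[(A8)] $J_n\subseteq J_{n+1}$.
\end{enumerate}
As in \cite{GG1,GG2}, it is understood that $\pi_{n+1}$ extends $\pi_n$. The
\emph{strong} axioms ask for strong coherence in (A1). We use freely the mirror
image of (A7) under $*$; in particular, $J_{n+1}=A_ne_nA_n$. Note that $Q_n^F$ is
semisimple, being a quotient of $A_n^F$.

The proof of Theorem \ref{thm:lift} can be read at this point. The rest of this
section constructs cell data.

\subsection{The cell modules}
Let $\La^{(0)}_k$ be the poset of $Q_k$, and write $|\la|=k$ for $\la\in\La_k^{(0)}$.
We regard $Q_k$--modules as $A_k$--modules. Let $\La_n$ consist of the pairs
$(\la,n)$ with $n-|\la|$ even and non--negative. Set $(\mu,n)>(\la,n)$ if
$|\mu|<|\la|$, or if $|\mu|=|\la|$ and $\mu>\la$. For $k=|\la|$ define
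\[
f_{k,n}=e_{k+1}e_{k+3}\cdots e_{n-1},\qquad
\Delta^{(\la,n)}=A_nf_{k,n}\otimes_{A_k}\Delta^\la ,
\]
with $f_{n,n}=1$. Thus $\Delta^{(\la,n)}=\Delta^\la$ when $|\la|=n$.

\begin{theorem}\label{thm:cell}
Assume the framework axioms.
\begin{enumerate}
\item $A_n$ is cellular, with poset $\La_n$ and cell modules $\Delta^{(\la,n)}$.
\item $\Res\Delta^{(\la,n+1)}$ has a cell filtration. From the bottom, its factors
are the $\Delta^{(\mu,n)}$, where $\mu$ runs first through the labels of any given
cell filtration of $\Res\Delta^\la$ (omitted if $|\la|=0$), and then through those
of $\Ind\Delta^\la$ (omitted if $|\la|=n+1$). In particular, under the strong
axioms $(A_n)$ is restriction coherent.
\item If $(\la,n)\ne(\emptyset,2)$, or if $\delta_1$ is invertible, then
\[
A_{n+1}e_{n+1}\otimes_{A_n}\Delta^{(\la,n)}\cong\Delta^{(\la,n+2)},\qquad
\Ind\Delta^{(\la,n)}\cong\Res\Delta^{(\la,n+2)}.
\]
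In the remaining case this holds after dividing the left sides by their torsion.
\end{enumerate}
\end{theorem}

Part (2) says in particular that the branching diagram of $(A_n^F)$ is obtained from
that of $(Q_n^F)$ by reflections. Part (3) is not needed for JM elements; it is
included for comparison with \cite[Theorem 4.1]{GG2}. The exception in it cannot be
removed (Section \ref{sec:TL}).

\subsection{Three lemmas}
The factors of $f=f_{k,n}$ commute with each other and with $A_k$. So $f^*=f$, and
$f$ is a nonzero multiple of an idempotent $p\in A_n^F$. Applying (A6) and (A7) one
factor at a time gives
\begin{equation}\label{eq:corner}
fA_nf\subseteq A_kf,\qquad\text{and}\qquad y\mapsto fy\ \text{ is injective on }A_{k+1}.
\end{equation}

\begin{lemma}\label{lem:ss}\mbox{}
\begin{enumerate}
\item The $A_n^F$--modules $(\Delta^{(\la,n)})^F$ are simple and pairwise
non--isomorphic.
\item For $k<n$, multiplication $A_nf_{k,n}\otimes_{A_k}A_{k+1}\to A_n$ has torsion
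kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be an $A_k^F$--module and $N=A_n^Fp\otimes_{A_k^F}M$. By \eqref{eq:corner},
$pA_n^Fp=pA_k^F\cong A_k^F$, so $m\mapsto p\otimes m$ identifies $M$ with $pN$. By
semisimplicity, every submodule $K$ of $N$ is a quotient of $N$, and so is generated
by $pK$.

For $M=(\Delta^\la)^F$ it follows that $N$ is simple. Also $f_{j,n}N=0$ for $j<k$,
since $e_{k-1}M=0$. So $N$ determines $k$, and then $\la$. This proves (1). For (2),
take $M=A_{k+1}^F$ and let $K$ be the kernel of multiplication. Then $pK=0$ by
\eqref{eq:corner}, so $K=0$.
\end{proof}

In the usual examples the next lemma holds by definition, with $u=1$.

\begin{lemma}\label{lem:TL}
For each $j\ge1$ there is $u\in A_j$ with
\[
e_j\,u\,e_{j+1}e_j=e_j,\qquad e_{j+1}\,u\,e_je_{j+1}=e_{j+1}.
\]
\end{lemma}

\begin{proof}
By (A6) and (A7), $e_jJ_{j+2}e_j=e_jA_je_{j+1}e_j$. So the first relation can be
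solved exactly when $e_j\in e_jJ_{j+2}e_j$. Suppose $u$ solves it, and write
$e_{j+1}e_je_{j+1}=ce_{j+1}$ with $c\in A_j$. Right multiplication by $e_{j+1}$ gives
$e_j(uc-1)e_{j+1}=0$. Cancelling $e_{j+1}$ and then $e_j$ by (A7), we get $uc=1$,
which gives the second relation. That relation in turn shows that
\[
e_{j+1}\in e_{j+1}J_{j+1}e_{j+1}\subseteq e_{j+1}J_{j+3}e_{j+1}.
\]
By induction, it remains to show that $e_1\in e_1J_3e_1$. Since $e_1\in J_3$, we have
$\delta_1^2e_1\in e_1J_3e_1$. So it suffices to show that $J_3/e_1J_3e_1$ is torsion
free.

Put $B=A_1=Q_1$. The coordinates of $1$ in an $R$--basis of $B$ generate an ideal $I$
with $IB=B$. Hence $I=R$, and $B/R$ is a projective $R$--module. By Lemma
\ref{lem:ss}(2) and (A7), the surjections
\[
B\otimes_RB\to J_2,\quad x\otimes y\mapsto xe_1y,\qquad\qquad
A_2\otimes_BA_2\to J_3,\quad x\otimes y\mapsto xe_2y
\]
have torsion kernels. The first is therefore bijective. So the chain of right
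$B$--modules $0\subseteq e_1B\subseteq J_2\subseteq A_2$ has factors $B$,
$(B/R)\otimes_RB$ and $Q_2$. All are torsion free, and the first two are projective
over $B$. The mirror statements hold for $0\subseteq Be_1\subseteq J_2\subseteq A_2$.

The tensor product over $B$ of a factor of the first chain with a factor of the
second is torsion free. This is clear if one of them is projective. For
$Q_2\otimes_BQ_2$ it follows from Lemma \ref{lem:filt}, since by (A1) the left
$B$--module $Q_2$ has a cell filtration and induced cell modules are $R$--free. By
Lemma \ref{lem:filt} in each variable, $A_2\otimes_BA_2$ has a filtration with torsion
free factors and bottom term $e_1B\otimes_BBe_1$. So it maps isomorphically onto
$J_3$. The bottom term maps onto $e_1J_3e_1$, and therefore $J_3/e_1J_3e_1$ is torsion
free.
\end{proof}

\begin{lemma}\label{lem:bend}
If $n-k$ is odd and positive, then $A_nf_{k+1,n}\cong A_{n+1}f_{k,n+1}$ as
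$A_n$--$A_k$--bimodules.
\end{lemma}

\begin{proof}
Put $g=f_{k+1,n}$ and $h=f_{k,n-1}$. We claim that $A_ngh=A_nh$ and $ghA_n=gA_n$. If
$k=n-1$, then $g=h=1$. Otherwise write $g=e_{k+2}g'$ and $h=e_{k+1}h'$, so that
$gh=e_{k+2}e_{k+1}g'h'$. Lemma \ref{lem:TL} and its mirror image give
$A_ne_{k+2}e_{k+1}=A_ne_{k+1}$ and $e_{k+2}e_{k+1}A_n=e_{k+2}A_n$. Using the claim for
$g',h'$ inductively,
\[
A_ngh=A_ng'h'e_{k+1}=A_nh,\qquad ghA_n=g'e_{k+2}e_{k+1}A_n=gA_n.
\]
The first equality makes $y\mapsto yh$ a surjection $A_ng\to A_nh$, and the second
makes it injective. By (A7), $y\mapsto ye_n$ maps $A_nh$ bijectively onto
$A_ne_nh=A_{n+1}f_{k,n+1}$. Both $h$ and $e_n$ commute with $A_k$, so these are
bimodule maps.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cell}}

\begin{proof}[Restriction]
We construct the filtrations in (2), and show along the way, by induction on $n$,
that all $\Delta^{(\mu,n)}$ are $R$--free of finite rank. Let $k=|\la|$. The case
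$k=n+1$ is (A1), so let $k<n$ and $P=A_nf_{k+1,n}$. For $k\ge1$ we have
$PJ_{k+1}=A_nf_{k-1,n}A_k$. So there is an exact sequence of $A_n$--$A_k$--bimodules
\[
A_nf_{k-1,n}\otimes_{A_{k-1}}A_k\longrightarrow P\longrightarrow
P\otimes_{A_{k+1}}Q_{k+1}\longrightarrow0,
\]
where the first term is read as $0$ if $k=0$. Tensor over $A_k$ with $\Delta^\la$ and
apply Lemma \ref{lem:bend} to the middle term. This gives the exact sequence
\begin{equation}\label{eq:ses}
A_nf_{k-1,n}\otimes_{A_{k-1}}\Res\Delta^\la\longrightarrow\Res\Delta^{(\la,n+1)}
\longrightarrow A_nf_{k+1,n}\otimes_{A_{k+1}}\Ind\Delta^\la\longrightarrow0.
\end{equation}
By the induction hypothesis and Lemma \ref{lem:filt}, the outer terms are filtered
by the modules $\Delta^{(\mu,n)}$ listed in (2). The first map has torsion kernel, by
Lemma \ref{lem:ss}(2) and semisimplicity of $A_k^F$, so it is injective. This gives
the filtration, and shows that $\Delta^{(\la,n+1)}$ is free of finite rank.
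\end{proof}

\begin{proof}[Cellularity]
For $(\la,n)\in\La_n$, put $k=|\la|$ and $f=f_{k,n}$, and define $*$--invariant ideals
\[
I^\la=A_n\,\pi_k\inv(Q_k^\la)\,fA_n,\qquad
\breve I^\la=A_n\,\pi_k\inv(\breve Q_k^\la)\,fA_n.
\]
The ideals $A_nf_{k,n}A_n=\sum_{|\mu|=k}I^\mu$ increase with $k$, and
$A_nJ_kf_{k,n}A_n=A_nf_{k-2,n}A_n$ for $k\ge2$. Hence
\begin{equation}\label{eq:ideals}
A_n=\sum_{(\mu,n)\in\La_n}I^\mu,\qquad \breve I^\la=\sum_{(\mu,n)>(\la,n)}I^\mu .
\end{equation}
Lift the cellular basis elements $c^\la_{\mf{st}}$ of $Q_k$ to
$\tilde c_{\mf{st}}\in A_k$. Define an $R$--bilinear map
\[
\theta:\Delta^{(\la,n)}\times\Delta^{(\la,n)}\to I^\la/\breve I^\la,\qquad
\theta(xf\otimes c_{\mf s},\,yf\otimes c_{\mf t})=x\,\tilde c_{\mf{st}}f\,y^*+\breve I^\la .
\]
This is well defined: the right side depends on $x,y$ only through $xf,yf$, because
$f=f^*$ commutes with $A_k$, and it is $A_k$--balanced in each variable by
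\eqref{eq:cell} for $Q_k$. The values of $\theta$ span $I^\la/\breve I^\la$, and
\begin{equation}\label{eq:theta}
a\,\theta(v,w)=\theta(av,w)\quad(a\in A_n),\qquad\theta(v,w)^*=\theta(w,v).
\end{equation}
Choose a basis $v_1,\dots,v_{d_\la}$ of $\Delta^{(\la,n)}$ and lift $\theta(v_i,v_j)$
to $m^\la_{ij}\in I^\la$. By \eqref{eq:ideals} and downward induction in $\La_n$, the
$m^\mu_{ij}$ with $(\mu,n)>(\la,n)$ span $\breve I^\la$, and all the $m^\mu_{ij}$
together span $A_n$. Their number is $\sum_\mu d_\mu^2$, which is at most $\dim A_n^F$
by Lemma \ref{lem:ss}(1) and (A4). So they form a basis. By \eqref{eq:theta} it is
cellular, with cell modules $\Delta^{(\la,n)}$.
\end{proof}

\begin{proof}[Induction]
Let $f=f_{k,n}$ with $k=|\la|$, and let $\Delta=\Delta^{(\la,n)}$. Put
$X=A_{n+2}e_{n+1}$. By (A6) and (A7), $X=A_{n+1}e_{n+1}\cong A_{n+1}$ as an
$A_{n+1}$--$A_n$--bimodule, so $X\otimes_{A_n}\Delta$ restricts to $\Ind\Delta$.
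Multiplication maps $X\otimes_{A_n}A_nf$ onto $A_{n+2}f_{k,n+2}$. It is injective if
$A_nf$ is a direct summand of $A_n$, as is always the case over $F$. Tensoring with
$\Delta^\la$ gives a surjection $X\otimes_{A_n}\Delta\to\Delta^{(\la,n+2)}$ whose kernel
is the torsion submodule.

Suppose that $k\ge1$, or $n=0$, or $\delta_1$ is invertible. Each factor $e_j$ of $f$
then lies in $e_jA_je_j$, by Lemma \ref{lem:TL} when $j\ge2$. So
$e_jA_je_j=A_{j-1}e_j$, and the inclusion in \eqref{eq:corner} is an equality. Thus
$f=fwf$ for some $w\in A_n$. The left ideal $A_nf$ is generated by the idempotent
$wf$, and the kernel vanishes.

Finally let $k=0$ and $n\ge4$. Lemma \ref{lem:TL} gives $e_{n-1}\in J_ne_{n-1}$, so
$\Delta=J_n\Delta$. By (A8), $\Ind\Delta$ is the image of $J_{n+1}\otimes_{A_n}\Delta$.
By Lemma \ref{lem:ss}(2), it is therefore the image of
$A_{n+1}e_n\otimes_{A_{n-1}}\Res\Delta$ under a map with torsion kernel. This last
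module is torsion free, by part (2), the case $k=1$ and Lemma \ref{lem:filt}. Hence so
is $\Ind\Delta$.
\end{proof}

\section{Lifting JM elements through the basic construction}

\begin{theorem}[{\cite[Theorems 5.1 and 5.3]{GG2}}]\label{thm:lift}
Let $(A_n)$ and $(Q_n)$ satisfy the framework axioms, and let $(L_j^{(0)})$ be a
multiplicative (resp.\ additive) JM family for $(Q_n)$. Suppose that, for all
$j\ge1$,
\begin{enumerate}
\item $L_j\in A_j$ commutes with $A_{j-1}$;
\item $\pi_j(L_j)=L_j^{(0)}$;
\item $L_jL_{j+1}e_j=\gamma_je_j$ with $\gamma_j\in R^\times$
(resp.\ $(L_j+L_{j+1})e_j=\gamma_je_j$ with $\gamma_j\in R$).
\end{enumerate}
Then $(L_j)$ is a multiplicative (resp.\ additive) JM family for $(A_n)$. This holds
for any cell data on the $A_n$ with involution $*$, in particular for those of
Theorem \ref{thm:cell}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:scalar}, it suffices to show that $Z_n$ acts on each simple
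$A_n^F$--module $V$ by a scalar in $R^\times$ (resp.\ $R$). We use induction on $n$.

If $J_nV=0$, then $V$ is a simple $Q_n^F$--module, and the assertion follows from (2).

Otherwise $n\ge2$, and we can choose a simple $A_{n-2}^F$--submodule $U$ of
$e_{n-1}V$. By induction $Z_{n-2}$ acts on $U$ by a scalar $\beta$ of the required
kind. By (3), $Z_n$ acts on $U$ by $\gamma_{n-1}\beta$ (resp.\ $\gamma_{n-1}+\beta$).
Since $U=e_{n-1}U$, axiom (A7) gives
\[
V=A_n^FU=A_{n-1}^FU.
\]
Now $Z_{n-1}$ is central in $A_{n-1}^F$ by induction, so $Z_n$ commutes with
$A_{n-1}^F$ by (1). Hence $Z_n$ acts on all of $V$ by the same scalar.
\end{proof}

\begin{remark}
The hypotheses are slightly weaker than in \cite{GG2}: strong coherence is not
required, and (3) is required on one side only. As in \cite{GG2}, the $L_j$ are not
assumed to be $*$--invariant or invertible. These properties come from Proposition
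\ref{prop:scalar}.
\end{remark}

\begin{corollary}\label{cor:eigen}
In Theorem \ref{thm:lift}, let $|\la|=k$, and let $\alpha(\la)$ be the scalar by which
$\pi_k(Z_k)$ acts on $\Delta^\la$. Then $Z_n$ acts on $\Delta^{(\la,n)}$ by
\[
\beta(\la,n)=\gamma_{n-1}\gamma_{n-3}\cdots\gamma_{k+1}\,\alpha(\la)
\qquad\big(\text{resp. }\gamma_{n-1}+\gamma_{n-3}+\dots+\gamma_{k+1}+\alpha(\la)\big).
\]
Under the strong axioms the cell modules have path bases, and the $L_j$ act
triangularly on any path bases, as in Proposition \ref{prop:tri}.
\end{corollary}

\begin{proof}
Apply $Z_n$ to the generators $f_{k,n}\otimes v$, using hypothesis (3) once for each
factor of $f_{k,n}$. The last assertion follows from Theorem \ref{thm:cell}(2) and
Proposition \ref{prop:tri}.
\end{proof}

\section{Examples}

\subsection{Brauer and BMW algebras and their cyclotomic versions}
For the four families below, over their generic ground rings, the strong axioms and
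the hypotheses of Theorem \ref{thm:lift} are verified in \cite[Section 5]{GG1} and
\cite[Section 6]{GG2}, whose parameters we use. In each case $\gamma_j=\gamma$ is
constant. A step of a path adds or removes a box of a Young diagram, or of the
$\ell$--th component of a tuple of Young diagrams. If $c$ is the column index minus the
row index of that box, Corollary \ref{cor:eigen} gives the known values of
$\kappa(j,\mf t)$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
 & \gamma & \text{box added} & \text{box removed}\\ \hline
\text{BMW} & \rho^{-2} & q^{2c} & \rho^{-2}q^{-2c}\\
\text{cyclotomic BMW} & 1 & u_\ell\,q^{2c} & u_\ell\inv q^{-2c}\\
\text{Brauer (additive)} & 1-\delta & c & 1-\delta-c\\
\text{degenerate cyclotomic BMW (additive)} & 0 & u_\ell+c & -u_\ell-c
\end{array}
\]
Since the loop parameter was never inverted, the triangular form persists in every
specialization, including those in which that parameter is zero.

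\subsection{Jones--Temperley--Lieb algebras}\label{sec:TL}
These algebras satisfy the strong axioms over $R=\mathbb Z[\delta]$, with $Q_n=R$, but
do not form a coherent tower \cite[Corollary 5.3]{EG}; compare \cite{RSA} for the
corresponding exception at $\delta=0$. Indeed,
$\Ind\Delta^{(\emptyset,2)}=A_3/A_3(e_1-\delta)$. The class of $1-e_1e_2$ is killed by
$\delta$, because $(1-e_1e_2)e_1=0$. This class is nonzero, since the homomorphism
$A_3\to R/\delta R$ with $e_i\mapsto0$ kills $e_1-\delta$ and sends $1-e_1e_2$ to $1$.
So the exception in Theorem \ref{thm:cell}(3) does occur.

\end{document}
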